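\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title[A short proof for frictional boundary conditions]{A short proof of strong solvability for the Navier-Stokes equations with frictional slip or leak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kashiwabara's existence and uniqueness theorems for the Navier-Stokes equations under slip or leak boundary conditions of friction type, with a time-dependent threshold. The strong solution is global for the 2D slip problem and local in the other cases. We read the compatibility condition as saying that the initial velocity is a steady flow. The inequality which proves uniqueness then also bounds the time derivative. Neither a regularization of the friction term nor elliptic regularity theory is used, and no restriction on the initial leak is needed.
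\end{abstract}
\maketitle

\section{Introduction}
Consider a fluid of viscosity $\nu>0$ in a bounded smooth domain $\Omega\subset\mathbb R^d$, $d=2,3$, whose boundary is the union of two nonempty open parts $\Gamma_0,\Gamma_1$ with disjoint closures. Given $T>0$ and a force $f$, its velocity $u$ and pressure $p$ obey
\begin{gather}
u'+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0\qquad\text{in }\Omega\times(0,T),\label{NS}\\
u(0)=u_0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma_0.
\end{gather}
Let $n$ be the outer unit normal and $\sigma=\sigma(u,p)=-pn+\nu(\nabla u+{}^t\nabla u)n$ the stress vector. For a vector field $v$ on the boundary put $v_n=v\cdot n$ and $v_\tau=v-v_nn$. On $\Gamma_1$ a threshold $g=g(x,t)\ge0$ is given, and we impose either the slip condition of friction type (SBCF)
\begin{equation}
u_n=0,\qquad|\sigma_\tau|\le g,\qquad\sigma_\tau\cdot u_\tau+g|u_\tau|=0,\label{SBCF}
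\end{equation}
or the leak condition of friction type (LBCF)
\begin{equation}
u_\tau=0,\qquad|\sigma_n|\le g,\qquad\sigma_nu_n+g|u_n|=0.\label{LBCF}
\end{equation}

These conditions go back to Fujita \cite{F94}. Kashiwabara \cite[Theorems 3.2 and 4.2]{K13} proved that for compatible data there is a unique strong solution. It is global for SBCF with $d=2$ and local otherwise, and for LBCF the initial leak $u_{0n}$ is required to be zero or small. His proof smooths the friction term and differentiates Galerkin equations in time. Smoothing destroys the compatibility of $u_0$, which is therefore replaced by the solution of an auxiliary stationary problem. To control the new initial value one needs Saito's $H^2$-regularity theory for the Stokes equations with friction \cite{S04}.

The closest later work is \cite{K26}, where Rothe's method is applied to an abstract variational inequality. For time-independent $g\in H^1(\Gamma_1)$ it removes the restriction on the initial leak, and it also gives $H^2$-regularity in space. That proof again rests on \cite{S04}, together with pseudo-monotone operators for the time steps and maximal monotone operators for the regularity in time. See also \cite{B72} for a semigroup approach in two dimensions, and \cite[Chapter 6]{KC21} for more general mixed boundary conditions.

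Our aim is to prove both theorems of \cite{K13} by one argument which needs none of this theory. The compatibility condition says that $u_0$ is a \emph{steady} solution for some force $f_0\in L^2(\Omega)^d$. If the friction term is left as it is, $u_0$ remains a steady solution in every Galerkin space that contains it. A Galerkin solution can thus be continued to $t<0$ by the constant $u_0$, at the price of one jump in the force. Now $u(t)$ and $u(t-h)$ are two solutions with the same initial value, and the inequality used for uniqueness shows that they differ by $O(h)$. This is the required bound for $u'$.

The ingredients are classical. Estimating $u'$ to obtain strong solutions is due to Kiselev and Ladyzhenskaya \cite{KL57}. Comparing a solution with its time translates, also for forces of bounded variation, is a standard device for nonlinear semigroups \cite{Ka67}, \cite[Chapter III]{B73}. Lemma \ref{compare} is the uniqueness computation of \cite{K13} carried out for two sets of data, and Lemma \ref{peano} is a case of Peano's theorem for differential inclusions \cite[\S7]{Fi88}; both are proved below. Our contribution is to combine them so that the regularized problem, the auxiliary initial value and the elliptic regularity theory all become unnecessary.

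Section 2 lists the standard inequalities we use. Section 3 states and proves the main theorem and then recovers the pressure. Section 4 comments on the hypotheses.

\section{Preliminaries}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$ on $\Omega$, and $\|\cdot\|_{\Gamma_1}$ for the norm of $L^2$ on $\Gamma_1$. Let $X$ be the space of $v\in H^1(\Omega)^d$ which vanish on $\Gamma_0$ and satisfy on $\Gamma_1$
\[
v_n=0\quad\text{(for SBCF)},\qquad v_\tau=0\quad\text{(for LBCF)}.
\]
Put $V=\{v\in X\mid\operatorname{div}v=0\}$, and let $\|\cdot\|_V$ be the $H^1$-norm. On $\Gamma_1$, an element of $X$ has $|v|=|v_\tau|$ in the first case and $|v|=|v_n|$ in the second. Hence both problems have the same friction functional $\int_{\Gamma_1}g|v|\,ds$. Set
\[
a_0(u,v)=\frac\nu2\int_\Omega(\nabla u+{}^t\nabla u):(\nabla v+{}^t\nabla v)\,dx,\qquad a_1(u,v,w)=\int_\Omega\{(u\cdot\nabla)v\}\cdot w\,dx.
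\]

The letters $C$, $c$, $\alpha$ stand for positive constants determined by $\Omega,\Gamma_0,\nu$; only $C$ may change from line to line. For $u,v,w\in V$, the inequalities of Korn, H\"older and Ladyzhenskaya and the trace theorem give
\begin{gather}
a_0(v,v)\ge\alpha\|v\|_V^2,\qquad\|v\|_{\Gamma_1}\le C\|v\|_V,\label{korn}\\
|a_1(u,v,w)|\le\|u\|_{L^4}\|v\|_V\|w\|_{L^4},\qquad\|v\|_{L^4}\le C\|v\|^{1-d/4}\|v\|_V^{d/4}.\label{lady}
\end{gather}
In particular $\|v\|_{L^4}\le C\|v\|^{1/4}\|v\|_V^{3/4}\le C\|v\|_V$ in both dimensions. By Rellich's theorem the embedding $V\subset L^4(\Omega)^d$ is compact. Finally, integration by parts shows that
\begin{equation}
a_1(u,w,w)=\frac12\int_{\Gamma_1}u_n|w|^2\,ds=0\qquad\text{for SBCF}.\label{cancel}
\end{equation}

\section{Navier-Stokes Problem with SBCF or LBCF}
\subsection{Weak formulation}
For $z,v\in V$ define
\[
\Phi(t,z,v)=a_0(z,v-z)+a_1(z,z,v-z)+\int_{\Gamma_1}g(t)(|v|-|z|)\,ds-(f(t),v-z).
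\]
The following is Problem VI$_\sigma$ of \cite{K13}, for either boundary condition.

\medskip
\noindent{\bf Problem VI.} Find $u$ with $u(0)=u_0$ such that, for a.e.\ $t$, we have $u(t)\in V$, $u'(t)\in L^2(\Omega)^d$ and
\begin{equation}
(u'(t),v-u(t))+\Phi(t,u(t),v)\ge0\label{VI}
\end{equation}
for all $v\in V$.
\medskip

Let $W$ be a closed subspace of $V$ and $I$ a bounded open interval. We call $u\in H^1(I;W)$ a \emph{$W$-solution} on $I$ with data $(f,g)$ if, for a.e.\ $t\in I$, \eqref{VI} holds for all $v\in W$. For this it suffices that
\begin{equation}
\int_{t_1}^{t_2}\big\{(u',v-u)+\Phi(t,u,v)\big\}\,dt\ge0\label{VIint}
\end{equation}
for all $t_1<t_2$ in $I$ and all $v$ in a dense subset of $W$. Indeed, Lebesgue's differentiation theorem then gives \eqref{VI} outside one null set for a countable dense set of $v$, and the left side of \eqref{VI} is continuous in $v$.

\subsection{Main theorem. Proof of uniqueness}
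Our hypotheses are:
\begin{itemize}
\item[(A1)] $f\in H^1(0,T;L^2(\Omega)^d)$.
\item[(A2)] $g\in H^1(0,T;L^2(\Gamma_1))$ and $g\ge0$.
\item[(A3)] $u_0\in H^2(\Omega)^d\cap V$, and for some $p_0\in H^1(\Omega)$ the pair $(u_0,p_0)$ satisfies the chosen condition \eqref{SBCF} or \eqref{LBCF} a.e.\ on $\Gamma_1$, with threshold $g(0)$.
\end{itemize}
For SBCF one may take $p_0=0$, since $\sigma_\tau$ does not involve the pressure.

\begin{Thm}\label{main}
Assume {\rm(A1)--(A3)}. There is $T'\in(0,T]$ such that Problem {\rm VI} has exactly one solution on $(0,T')$ with
\begin{equation}
u\in L^\infty(0,T';V),\qquad u'\in L^\infty(0,T';L^2(\Omega)^d)\cap L^2(0,T';V).\label{class}
\end{equation}
For SBCF with $d=2$ one can take $T'=T$.
\end{Thm}

\begin{Rem}
This contains Theorems 3.2 and 4.2 of \cite{K13}. They have the same conclusions and assume in addition that $g>0$, that $g(0)\in H^1(\Gamma_1)$ and, for LBCF, that $u_{0n}=0$.
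\end{Rem}

Both uniqueness and existence come from the next inequality.

\begin{Lem}\label{compare}
There is a constant $c$ with the following property. If $u$ and $\hat u$ are $W$-solutions on $I$ with data $(f,g)$ and $(\hat f,\hat g)$, then $w=u-\hat u$ satisfies
\begin{equation}
\frac d{dt}\|w\|^2+\alpha\|w\|_V^2\le K\|w\|^2+2\|f-\hat f\|\,\|w\|+c\|g-\hat g\|_{\Gamma_1}^2\label{key}
\end{equation}
a.e.\ on $I$, where $K=c(\|u\|_V+\|\hat u\|_V)^8$. For SBCF with $d=2$ one can take $K=c\|u\|_V^2$ instead.
\end{Lem}

\begin{proof}
Test the inequality for each solution with the other solution. The sum is
\begin{align*}
(w',w)+a_0(w,w)\le{}&(f-\hat f,w)+\int_{\Gamma_1}(g-\hat g)(|\hat u|-|u|)\,ds\\
&-a_1(w,u,w)-a_1(\hat u,w,w).
\end{align*}
Since $\big||\hat u|-|u|\big|\le|w|$, the boundary integral is at most $\frac\alpha4\|w\|_V^2+C\|g-\hat g\|_{\Gamma_1}^2$ by \eqref{korn}. By \eqref{lady} and Young's inequality, the last two terms together are at most
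\[
C(\|u\|_V+\|\hat u\|_V)\|w\|_V^{7/4}\|w\|^{1/4}\le\frac\alpha4\|w\|_V^2+C(\|u\|_V+\|\hat u\|_V)^8\|w\|^2.
\]
For SBCF with $d=2$, the last term vanishes by \eqref{cancel}, and \eqref{lady} gives
\[
|a_1(w,u,w)|\le C\|u\|_V\|w\|_V\|w\|\le\frac\alpha4\|w\|_V^2+C\|u\|_V^2\|w\|^2.
\]
Using $a_0(w,w)\ge\alpha\|w\|_V^2$ and multiplying by $2$, we obtain \eqref{key}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Two solutions in the class \eqref{class} are $V$-solutions with the same data, and $K$ is bounded. Their difference satisfies $\frac d{dt}\|w\|^2\le K\|w\|^2$ and $w(0)=0$, so it vanishes by Gronwall's lemma.
\end{proof}

\subsection{Finite-dimensional problem}
From now on (A1)--(A3) are in force, and the data are $(f,g)$ unless others are named. Put
\[
f_0=-\nu\Delta u_0+(u_0\cdot\nabla)u_0+\nabla p_0.
\]
This belongs to $L^2(\Omega)^d$ because $H^2(\Omega)\subset L^\infty(\Omega)$. Let $W$ be a finite-dimensional subspace of $V$ containing $u_0$.

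\begin{Lem}\label{steady}
The constant function $u_0$ is a $W$-solution with data $(f_0,g(0))$.
\end{Lem}

\begin{proof}
Let $\sigma^0=\sigma(u_0,p_0)$. Green's formula reads
\[
a_0(u_0,v)+a_1(u_0,u_0,v)-(f_0,v)=\int_{\Gamma_1}\sigma^0\cdot v\,ds\qquad(v\in V).
\]
So for $u\equiv u_0$ and these data, the left side of \eqref{VI} equals
\[
\int_{\Gamma_1}\big(\sigma^0\cdot v+g(0)|v|\big)\,ds-\int_{\Gamma_1}\big(\sigma^0\cdot u_0+g(0)|u_0|\big)\,ds.
\]
For $v\in V$, the product $\sigma^0\cdot v$ is $\sigma^0_\tau\cdot v_\tau$ for SBCF and $\sigma^0_nv_n$ for LBCF. By (A3), the first integrand is nonnegative and the second is zero.
\end{proof}

Local solutions in $W$ are provided by Euler polygons, as for ordinary differential equations.

\begin{Lem}\label{peano}
Let $0<T'\le T$ and $R>\|u_0\|_V$. There are $S\in(0,T']$ and a $W$-solution $u$ on $(0,S)$ such that $u(0)=u_0$, $\|u\|_V\le R$ on $[0,S]$, and either $S=T'$ or $\|u(S)\|_V=R$.
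\end{Lem}

\begin{proof}
The function $\Phi$ is continuous on $[0,T]\times W\times W$ and convex in $v$, and $\Phi(t,z,z)=0$. Choosing a supporting hyperplane at $v=z$, we find $F=F(t,z)\in W$ with
\[
(F,v-z)+\Phi(t,z,v)\ge0\qquad(v\in W).
\]
If $F\ne0$, the choice $v=z-F/\|F\|$ gives $\|F\|\le\Phi(t,z,v)$. Hence $F$ is bounded for $t\in[0,T]$, $\|z\|_V\le R$.

Divide $[0,T']$ into $k$ equal parts and let $[t]$ be the last node not exceeding $t$. Define a polygon by $z_k(0)=u_0$ and $z_k'(t)=F([t],z_k([t]))$. Let $S_k$ be the first time at which $\|z_k\|_V=R$, or $S_k=T'$ if there is none, and keep $z_k$ constant after $S_k$. Then
\[
\big(z_k'(t),v-z_k([t])\big)+\Phi\big([t],z_k([t]),v\big)\ge0\qquad(v\in W,\ \text{a.e. }t<S_k).
\]
The $z_k$ are uniformly Lipschitz. Along a subsequence, $S_k\to S$, $z_k\to u$ uniformly, and $z_k'\rightharpoonup u'$ in $L^2(0,T';W)$. Also $[t]\to t$ and $z_k([t])\to u(t)$ uniformly. Integrating the last inequality and letting $k\to\infty$ gives \eqref{VIint} for $0<t_1<t_2<S$. If $S<T'$, then $\|u(S)\|_V=\lim\|z_k(S_k)\|_V=R$; in particular $S>0$.
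\end{proof}

\subsection{Proof of existence}
We first fix $R$ and $T'$ in terms of the data. With $c$ from Lemma \ref{compare}, let
\begin{gather*}
M=\|f(0)-f_0\|+\int_0^T\big(\|f'\|+c\|g'\|_{\Gamma_1}^2\big)dt,\qquad E=\frac{\|u_0\|^2}\alpha+\frac1{\alpha^2}\int_0^T\|f\|^2dt,\\
N=e^{M+cE+1},\qquad R=1+\|u_0\|_V+\sqrt{TN/\alpha}.
\end{gather*}
Put $T'=T$ for SBCF with $d=2$, and $T'=\min\{T,\,c^{-1}(2R)^{-8}\}$ in the other cases.

\begin{Prop}\label{apriori}
For every finite-dimensional $W\subset V$ containing $u_0$, there is a $W$-solution $u$ on $(0,T')$ with $u(0)=u_0$ and
\begin{equation}
\|u(t)\|_V\le R,\qquad\|u'(t)\|^2+\alpha\int_0^t\|u'(r)\|_V^2\,dr\le N\qquad(\text{a.e. }t).\label{bound}
\end{equation}
\end{Prop}

\begin{proof}
Take $u$ and $S$ from Lemma \ref{peano}, and set
\[
u(t)=u_0,\qquad f(t)=f_0,\qquad g(t)=g(0)\qquad\text{for }t<0.
\]
By Lemma \ref{steady}, $u$ is now a $W$-solution on $(-1,S)$. For $0<h<1$ we may thus apply Lemma \ref{compare} on $(0,S)$ to $u$ and $\hat u=u(\cdot-h)$, whose data are $f(\cdot-h)$ and $g(\cdot-h)$. Write $D_h\phi(t)=(\phi(t)-\phi(t-h))/h$ and
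\[
y(t)=1+\|D_hu(t)\|^2+\alpha\int_0^t\|D_hu(r)\|_V^2\,dr.
\]
We have $y(0)=1$, because $u(0)=u(-h)$. Each of $1$, $2\|D_hu\|$ and $\|D_hu\|^2$ is at most $y$, so \eqref{key} divided by $h^2$ yields
\begin{equation}
y'\le\big(K+\|D_hf\|+c\|D_hg\|_{\Gamma_1}^2\big)\,y.\label{gron}
\end{equation}

We integrate the coefficient. The extended $g$ is continuous at $0$, while the jump of $f$ contributes $(f(0)-f_0)/h$ to $D_hf(t)$ for $0<t<h$ only. Apart from this term, $D_hf(t)$ and $D_hg(t)$ are the averages over $(t-h,t)$ of $f'$ and $g'$, extended by zero to negative times. Hence
\[
\int_0^S\big(\|D_hf\|+c\|D_hg\|_{\Gamma_1}^2\big)dt\le M.
\]
For SBCF with $d=2$, take $v=0$ in \eqref{VI}. By \eqref{korn}, \eqref{cancel} and $g\ge0$ this gives $\frac d{dt}\|u\|^2+\alpha\|u\|_V^2\le\alpha^{-1}\|f\|^2$, whence $\int_0^SK\,dt=c\int_0^S\|u\|_V^2\,dt\le cE$. In the other cases $\int_0^SK\,dt\le c(2R)^8T'\le1$.

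Therefore \eqref{gron} implies $y\le N$ on $[0,S]$. As $h\to0$ we have $D_hu\to u'$ a.e., and Fatou's lemma gives \eqref{bound} on $(0,S)$. Consequently
\[
\|u(S)\|_V\le\|u_0\|_V+\int_0^S\|u'\|_V\,dt\le\|u_0\|_V+\sqrt{TN/\alpha}<R,
\]
and the alternative in Lemma \ref{peano} forces $S=T'$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Choose finite-dimensional spaces $W_1\subset W_2\subset\cdots$ which contain $u_0$ and have dense union in $V$. Let $u_m$ be the $W_m$-solution of Proposition \ref{apriori}. By \eqref{bound}, a subsequence converges weakly in $H^1(0,T';V)$ to some $u$. The bounds \eqref{bound} define a closed convex subset of this space, so $u$ satisfies them too and lies in the class \eqref{class}. Evaluation at a time $t$ is a bounded linear map from $H^1(0,T';V)$ to $V$. Thus for \emph{every} $t\in[0,T']$,
\begin{equation}
u_m(t)\to u(t)\quad\text{weakly in $V$, hence strongly in }L^4(\Omega)^d.\label{conv}
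\end{equation}
In particular $u(0)=u_0$.

Fix $v\in\bigcup_mW_m$ and $0<t_1<t_2<T'$. For large $m$, \eqref{VIint} holds for $u_m$. Its first term is
\[
\int_{t_1}^{t_2}(u_m',v-u_m)\,dt=\tfrac12\|v-u_m(t_1)\|^2-\tfrac12\|v-u_m(t_2)\|^2,
\]
which by \eqref{conv} converges to the same expression for $u$.

For the second term, fix $t$. By \eqref{conv}, products of components of $u_m$ and $v-u_m$ converge strongly in $L^2(\Omega)$, while $\nabla u_m$ converges weakly. Hence $a_1(u_m,u_m,v-u_m)\to a_1(u,u,v-u)$. The rest of $\Phi(t,z,v)$ is continuous and concave in $z\in V$, so it is weakly upper semicontinuous. It follows that
\[
\limsup_{m\to\infty}\Phi(t,u_m(t),v)\le\Phi(t,u(t),v).
\]
Since $\|u_m\|_V\le R$, these functions are bounded uniformly in $t$ and $m$, and Fatou's lemma gives \eqref{VIint} for $u$. As $v$ ranges over a dense subset of $V$, the function $u$ solves Problem VI. Theorem \ref{main} is proved.
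\end{proof}

\subsection{The associated pressure}
Theorem \ref{main} concerns the velocity only. For completeness we return from it to \eqref{NS}--\eqref{LBCF}, by the Hahn-Banach argument used in \cite{F94,K13}.

\begin{Prop}
Let $u$ be as in Theorem \ref{main}, and put $\Sigma=\Gamma_1\times(0,T')$. There are $p\in L^\infty(0,T';L^2(\Omega))$ and $\lambda\in L^\infty(\Sigma)^d$ such that $|\lambda|\le1$, $g\lambda\cdot u=g|u|$ and, for a.e.\ $t$ and all $v\in X$,
\[
(u',v)+a_0(u,v)+a_1(u,u,v)-(p,\operatorname{div}v)+\int_{\Gamma_1}g\lambda\cdot v\,ds=(f,v).
\]
\end{Prop}

This is the weak form of \eqref{NS} with $\sigma_\tau=-g\lambda_\tau$ for SBCF and $\sigma_n=-g\lambda_n$ for LBCF. The two properties of $\lambda$ then give \eqref{SBCF} or \eqref{LBCF}.

\begin{proof}
Define $\ell\in L^\infty(0,T';X')$ by $\ell(v)=(f-u',v)-a_0(u,v)-a_1(u,u,v)$. Testing \eqref{VI} with $u\pm v$ and with $0$, we get
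\[
|\ell(v)|\le\int_{\Gamma_1}g|v|\,ds\quad(v\in V),\qquad\ell(u)\ge\int_{\Gamma_1}g|u|\,ds.
\]
By the first inequality, $gv|_\Sigma\mapsto\int_0^{T'}\ell(v)\,dt$, for $v\in L^2(0,T';V)$, is a well-defined functional of norm at most $1$ on a subspace of $L^1(\Sigma;\mathbb R^d)$. The Hahn-Banach theorem represents it by some $\lambda$ with $|\lambda|\le1$. As $V$ is separable, for a.e.\ $t$ the functional $\tilde\ell(v)=\ell(v)-\int_{\Gamma_1}g\lambda\cdot v\,ds$ vanishes on $V$. The second inequality then forces $g\lambda\cdot u=g|u|$.

The operator $\operatorname{div}:X\to L^2(\Omega)$ has kernel $V$. Its range is closed, because it contains $\operatorname{div}H^1_0(\Omega)^d$, which is the closed hyperplane of functions with mean zero \cite[Chapter I, \S2]{GR86}. By the closed range theorem, $\tilde\ell(v)=-(p,\operatorname{div}v)$ on $X$ for a unique $p$ in this range, and $p$ depends linearly and continuously on $\tilde\ell$. Since $\tilde\ell\in L^\infty(0,T';X')$, we obtain $p\in L^\infty(0,T';L^2(\Omega))$.
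\end{proof}

\section{Concluding Remarks}
The restriction on the initial leak in \cite{K13} arises from writing $a_1(u,w,w)$ as a boundary integral and absorbing it entirely into the viscous term. The volume estimate in Lemma \ref{compare} keeps a positive power of $\|w\|$ and so needs no smallness. Such an estimate appears in the uniqueness proof of \cite{K13}, and it is used for existence, as hypothesis (H1), in \cite{K26}.

The smoothness of $\Omega$ entered the proof of Theorem \ref{main} only through Section 2 and Green's formula, so a Lipschitz boundary is enough. Likewise, (A1) can be weakened to $f\in W^{1,1}(0,T;L^2(\Omega)^d)$, and (A3) to the requirement that $u_0$ be a steady $V$-solution with data $(f_0,g(0))$ for some $f_0\in L^2(\Omega)^d$. The argument does not give $H^2$-regularity of $u(t)$, which is not asserted in \cite{K13} either; for that question see \cite{K26}.

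\end{document}
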